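\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Lifetime of quantum non-Gaussianity of photon-added squeezed vacuum in a thermal environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\small We ask when a photon-added squeezed vacuum (PASV) in a thermal channel becomes a mixture of Gaussian states. For one or two added photons, and any squeezing, this happens exactly at the time $t_G$ given by $\sinh\kappa t_G=[8\bar n(\bar n+1)]^{-1/2}$, where $\kappa$ is the damping constant and $\bar n$ the thermal photon number. The same value is exact for all excited Fock states and all two-component squeezed cat states. It lies strictly between the time at which the Wigner function becomes nonnegative and the time at which the state becomes classical. No pure non-Gaussian state of finite stellar rank becomes a Gaussian mixture before $t_G$, and we find all those that do so at $t_G$. In particular, a PASV with nonzero squeezing and three or more added photons survives strictly longer. For these states we derive an upper bound that is independent of the number of added photons.

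PACS number(s): 42.50.Dv, 03.65.Yz, 03.67.-a}
\end{abstract}

\section{Introduction}

A state of light is called quantum non-Gaussian (QNG) if it is not a mixture of Gaussian states \cite{FM}. Such a state cannot be prepared by squeezing, displacement and classical randomness, and it is treated as a resource in continuous-variable quantum information \cite{resource}. A negative value of the Wigner function (WF) implies that the state is QNG. The converse holds for pure states \cite{Hudson} but fails for mixed ones \cite{BW}. For example, a noisy squeezed single photon with positive WF has been certified as QNG in the laboratory \cite{Jezek}.

Hu and Fan \cite{HF} calculated the WF of the photon-added squeezed vacuum (PASV) $a^{\dag m}S(r)\ket0$ in a thermal channel. For $m=1$ they found that its negativity ends at the first of the two times
\begin{equation}
\kappa t_c=\frac12\ln\frac{2\bar n+2}{2\bar n+1},\qquad
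\kappa t_P=\frac12\ln\frac{\bar n+1}{\bar n}. \label{known}
\end{equation}
The value $t_c$ is in fact common to all pure non-Gaussian states. This follows from the argument of L\"utkenhaus and Barnett on the zeros of the Husimi function \cite{LB}; see also Ref.~\cite{NZK}. By the same argument, all these states become mixtures of coherent states at $t_P$, which is also when the channel starts to break entanglement \cite{Holevo}. The QNG character is thus lost at some time between $t_c$ and $t_P$.

Much less is known about this intermediate time. It has been studied with witnesses built from photon statistics \cite{FM,Straka,Straka2,Racz} and from quasiprobabilities \cite{Genoni,Hughes,Palma}. Recent work extends such methods to multicopy interference \cite{Dai} and to the stellar rank \cite{Hahn}. Witnesses show that QNG can outlast negativity, but they bound its lifetime only from below, since a state that escapes a witness need not be a Gaussian mixture. To our knowledge the exact lifetime at $\bar n>0$ has not been found, even for a single photon.

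Here we show that the QNG lifetime $t_*$ of the PASV is governed by
\begin{equation}
\kappa t_G=\operatorname{arsinh}\frac{1}{\sqrt{8\bar n(\bar n+1)}},
\qquad t_c<t_G<t_P, \label{tG}
\end{equation}
in the sense that
\begin{equation}
\begin{array}{ll}
t_*=t_G & \text{if } m=1,2, \text{ or if } r=0 \text{ and } m\ge1,\\[2pt]
t_G<t_*\le t_+(r)<t_P\quad & \text{if } m\ge3 \text{ and } r\neq0.
\end{array} \label{main}
\end{equation}
The time $t_+(r)$ is given by Eq.~(\ref{tplus}) below and does not depend on $m$. Section 2 introduces a sharpened WF, which yields both an obstruction to Gaussian decompositions and a way of constructing them. Section 3 applies it to the thermal channel. There we obtain Eq.~(\ref{main}), a classification covering every pure state of finite stellar rank, and the exact lifetime of cat states. Section 4 collects the conclusions, and three technical steps are proved in the appendices.

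\section{Mixtures of Gaussian states}

We use the quadratures $\hat R=(a+a^\dag,\;i(a^\dag-a))$, so that the vacuum has covariance matrix $I$, and we write
\begin{equation}
g_V(x)=\frac{e^{-x^TV^{-1}x/2}}{2\pi\sqrt{\det V}},\qquad x\in\mathbb R^2 .
\end{equation}
The pure Gaussian state $\ket{V,d}$, with $V>0$ and $\det V=1$, has the WF $g_V(x-d)$. Let $\G$ be the set of states
\begin{equation}
\rho=\int\ket{V,d}\bra{V,d}\,d\mu(V,d), \label{mix}
\end{equation}
where $\mu$ is any probability measure. It contains all mixed Gaussian states and is closed in trace norm (Appendix A), so it is the closed convex hull of the Gaussian states. A state is QNG when it lies outside $\G$.

\subsection{The sharpened Wigner function}

We say that a state with WF $W$ has \emph{envelope} $\Sigma>0$ if
\begin{equation}
M(k)\equiv\int W(x)e^{k\cdot x}d^2x=E(k)\,e^{k^T\Sigma k/2}, \label{env}
\end{equation}
where $E$ is a finite sum of polynomials multiplied by exponentials $e^{c\cdot k}$, $c\in\mathbb C^2$. Equivalently, $W=E(-\nabla)g_\Sigma$. Throughout this section we assume $\nu\equiv\sqrt{\det\Sigma}>1$. We define the \emph{sharpened WF} $\widetilde W$ and its prefactor $w$ by
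\begin{equation}
\widetilde W=E(-\nabla)g_\Lambda\equiv w\,g_\Lambda,\qquad
\Lambda=\Sigma-\Sigma/\nu^2 . \label{sharp}
\end{equation}
The function $\widetilde W$ is real, continuous and normalized, and $W=\widetilde W*g_{\Sigma/\nu^2}$. If $E$ is a polynomial, so is $w$.

This definition is suggested by noiseless amplification \cite{RL}, which preserves Gaussianity. A related map was used in Ref.~\cite{Vertigo} to generate extreme nonnegative WFs. The idea that a Gaussian state restricts the terms of its own decompositions appears, for separability, in Ref.~\cite{rigid}. The derivation below does not rely on these works.

Suppose that $\rho$ has the form (\ref{mix}). Since $|E(k)|\le Ce^{C|k|}$ for some $C$, averaging $M(sk)$ and $M(-sk)$ gives
\begin{equation}
\int e^{s^2k^T(V-\Sigma)k/2}\cosh(s\,k\cdot d)\,d\mu\le Ce^{Cs|k|},\qquad s>0 .
\end{equation}
For $\delta>0$, the set where $k^T(V-\Sigma)k\ge\delta$ therefore has measure at most $Ce^{Cs|k|-\delta s^2/2}$, which tends to zero as $s\to\infty$. Letting $k$ and $\delta$ run over rational values, we get $V\le\Sigma$ almost everywhere, and hence $V^{-1}\ge\Sigma^{-1}$. For a symmetric $2\times2$ matrix $A$, a rotation through $\pi/2$ turns $A^{-1}$ into $A/\det A$. Since $\det V=1$, we conclude that
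\begin{equation}
\Sigma/\nu^2\le V\le\Sigma\qquad\mu\text{-almost everywhere}. \label{sandwich}
\end{equation}
In words, the tails of $W$ limit the antisqueezing of the components, and the uncertainty relation then limits their squeezing.

Let $\mathcal N(d,A)$ denote the normal distribution with mean $d$ and possibly singular covariance $A\ge0$. Comparing Fourier transforms, we find
\begin{equation}
\widetilde W(x)\,d^2x=\int\mathcal N(d,V-\Sigma/\nu^2)\,d\mu(V,d). \label{rep}
\end{equation}
This proves the first of three criteria.

\medskip
\noindent\textbf{(I)} \emph{If $w$ is negative at some point, then $\rho$ is QNG.}

\subsection{Decomposition into squeezed states}

We call $w$ a \emph{ridge sum} if it is a finite sum
\begin{equation}
w(x)=\sum_jF_j(u_j\cdot x),\qquad F_j\ge0, \label{ridge}
\end{equation}
with unit vectors $u_j$ and continuous functions $F_j$ of one variable. Invertible affine changes of $x$ preserve this property.

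Assume that Eq.~(\ref{ridge}) holds. A Gaussian unitary brings the envelope to $\Sigma=\nu I$. Then $g_\Lambda(x)=\gamma(u\cdot x)\gamma(u^\perp\cdot x)$ for every orthonormal pair $u,u^\perp$, where $\gamma$ is the centered normal density of variance $\nu-1/\nu$. The $j$th term of $\widetilde W$ is thus
\[
\int ds\,F_j(s)\gamma(s)\;\delta(u_j\cdot x-s)\,\gamma(u_j^\perp\cdot x).
\]
Convolution with $g_{I/\nu}$ turns the last two factors into a Gaussian with mean $su_j$ and covariance
\[
V_j=\nu^{-1}u_ju_j^T+\nu\,u_j^\perp u_j^{\perp T}.
\]
Because $\det V_j=1$, this Gaussian is the WF of a pure state, and so
\begin{equation}
\rho=\sum_j\int ds\,F_j(s)\gamma(s)\,\ket{V_j,su_j}\bra{V_j,su_j}. \label{decomp}
\end{equation}
This gives the second criterion. The third is a partial converse, proved in Appendix B.

\medskip
\noindent\textbf{(II)} \emph{If $w$ is a ridge sum, then $\rho\in\G$.}

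\medskip
\noindent\textbf{(III)} \emph{If $\rho\in\G$ and $w$ is a polynomial with a zero in $\mathbb R^2$, then $w$ is a ridge sum with polynomial $F_j$.}
\medskip

In particular, let $E(k)=1+k^TKk$ with $K\ge0$. Then
\[
w(x)=1-\tr(K\Lambda^{-1})+x^T\Lambda^{-1}K\Lambda^{-1}x ,
\]
and the last term is a sum of two squares of linear forms. Either (I) or (II) applies, according to the sign of $w(0)$. For every state of this form we therefore have
\begin{equation}
\rho\in\G\iff\tr(K\Sigma^{-1})\le1-\frac1{\det\Sigma}. \label{quad}
\end{equation}

\section{Quantum non-Gaussianity of PASV in a thermal environment}

\subsection{The channel and the initial states}

The field obeys the master equation used in Ref.~\cite{HF},
\begin{equation}
\frac{d\rho}{dt}=\kappa(\bar n+1)\left(2a\rho a^\dag-\{a^\dag a,\rho\}\right)
+\kappa\bar n\left(2a^\dag\rho a-\{aa^\dag,\rho\}\right),
\end{equation}
whose standard solution, in our notation, is
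\begin{equation}
M(k,t)=M(\sqrt\eta\,k,0)\,e^{y|k|^2/2},\qquad
\eta=e^{-2\kappa t},\quad y=(2\bar n+1)(1-\eta). \label{channel}
\end{equation}
We take $\bar n>0$ unless stated otherwise. The times $t_c$, $t_G$ and $t_P$ correspond to $y=\eta$, $y=\sqrt{1+\eta^2}$ and $y=1+\eta$, respectively. For $t_G$ this follows from
\begin{equation}
y^2-1-\eta^2=2\eta\left[8\bar n(\bar n+1)\sinh^2\kappa t-1\right]. \label{sign}
\end{equation}
Since $y$ grows and $\eta$ decreases with time, $t_c<t_G<t_P$.

The evolution is a continuous semigroup that maps the closed set $\G$ into itself. Hence there is a lifetime $t_*$ such that
\begin{equation}
\rho(t)\in\G\iff t\ge t_* . \label{life}
\end{equation}

With $S(r)=\exp[r(a^{\dag2}-a^2)/2]$ and the displacement operator $D$, we consider two families of normalized initial states,
\begin{align}
\ket\psi&=p(a^\dag)S(r)\ket0, && p\text{ a polynomial of degree }m\ge1, \label{poly}\\
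\ket\psi&=[c_+D(\alpha_0)+c_-D(-\alpha_0)]S(r)\ket0, && c_+c_-\alpha_0\neq0. \label{cat}
\end{align}
The PASV is the case $p(a^\dag)=N_{r,m}a^{\dag m}$, where $N_{r,m}$ is the normalization constant. A displacement or phase rotation of the input only displaces or rotates the output, and so leaves $t_*$ unchanged. Up to these operations, Eq.~(\ref{poly}) is the general pure state of stellar rank $m$, that is, with $m$ zeros of the Bargmann function \cite{stellar}. Equation (\ref{cat}) describes squeezed cat states with arbitrary weights and phase.

Both families have envelope $V_0=\diag(e^{2r},e^{-2r})$. The factor $E$ is a polynomial for (\ref{poly}) and a sum of four exponentials for (\ref{cat}). By Eq.~(\ref{channel}), the envelope at time $t>0$ is
\begin{equation}
\Sigma=\diag(\sigma_+,\sigma_-),\qquad \sigma_\pm=y+\eta e^{\pm2r},\qquad
\nu\ge y+\eta>1 ,
\end{equation}
so section 2 applies.

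\subsection{Sharpened Wigner function before the threshold}

Equations (\ref{sharp}) and (\ref{channel}) give
\begin{equation}
\int\widetilde W e^{k\cdot x}d^2x=M(\sqrt\eta\,k,0)\,e^{k^TYk/2},\qquad
Y=\diag\Big(y-\frac1{\sigma_-},\;y-\frac1{\sigma_+}\Big). \label{Y}
\end{equation}
From $(\sigma_+-y)(\sigma_--y)=\eta^2$ we have $y(\sigma_++\sigma_-)=\nu^2+y^2-\eta^2$. Substituting this into $\det Y=y^2-y(\sigma_++\sigma_-)/\nu^2+1/\nu^2$ yields
\begin{equation}
\det Y-\eta^2=(1-\nu^{-2})(y^2-1-\eta^2). \label{key}
\end{equation}
The squeezing enters only through the positive first factor, which is why the threshold does not depend on $r$.

At $t=t_G$ we have $\sigma_\pm>y>1$, so $Y>0$ at and near this time. There we can write $Y=\vartheta\eta V_1$ with $V_1=\diag(e^{2r_1},e^{-2r_1})$ and $\vartheta>0$. If $W_\psi$ is the initial WF, Eq.~(\ref{Y}) becomes
\begin{equation}
\widetilde W(x)=\eta^{-1}(W_\psi*g_{\vartheta V_1})(x/\sqrt\eta). \label{conv}
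\end{equation}
By Eqs.~(\ref{sign}) and (\ref{key}), $\vartheta<1$ just before $t_G$ and $\vartheta=1$ at $t_G$.

Convolution with $g_{V_1}$ produces a Husimi function in the squeezed basis $\ket{V_1,x}=S(r_1)\ket\alpha$, where $\ket\alpha$ is the coherent state with $\alpha=(e^{-r_1}x_1+ie^{r_1}x_2)/2$. With $z=\alpha^*$,
\begin{equation}
(W_\psi*g_{V_1})(x)=\frac{|\langle V_1,x\ket\psi|^2}{4\pi}=|f(z)|^2g_{V_0+V_1}(x),
\quad f(z)=\frac{\bra\alpha S^\dag(r_1)\ket\psi}{\bra\alpha S(r-r_1)\ket0}. \label{husimi}
\end{equation}
To find $f$ we use the Bargmann representation $a^\dag\to z$, $a\to\partial_z$. In it, $S(r-r_1)\ket0$ is proportional to $e^{\tau z^2/2}$ with $\tau=\tanh(r-r_1)$. Since $S^\dag(r_1)a^\dag S(r_1)=a^\dag\cosh r_1+a\sinh r_1$, the states (\ref{poly}) give
\begin{equation}
f(z)=p(Az+\sinh r_1\,\partial_z)\,1,\qquad A=\cosh r_1+\tau\sinh r_1>0, \label{fpoly}
\end{equation}
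a polynomial of degree exactly $m$. For the states (\ref{cat}), $S^\dag(r_1)D(\alpha_0)S(r_1)=D(\alpha_1)$ with $\alpha_1\ne0$. Then $f$ is a combination, with nonzero coefficients, of $e^{\pm(\alpha_1-\tau\alpha_1^*)z}$, and $\alpha_1-\tau\alpha_1^*\neq0$ because $|\tau|<1$. Hence
\begin{equation}
f(z)\propto\sinh(Z/2),\qquad Z=2(\alpha_1-\tau\alpha_1^*)z+\text{const}. \label{fcat}
\end{equation}

In both cases $f$ has a zero, and we can apply the reasoning of Ref.~\cite{LB} to $\widetilde W$. Take $t$ just below $t_G$. If $W_\psi*g_{\vartheta V_1}$ were nonnegative, its convolution with $g_{(1-\vartheta)V_1}$ would be strictly positive, contrary to Eq.~(\ref{husimi}). So $\widetilde W$ is negative somewhere, and criterion (I) together with Eq.~(\ref{life}) gives
\begin{equation}
t_*\ge t_G\qquad\text{for all the states (\ref{poly}) and (\ref{cat})}. \label{lower}
\end{equation}

It also follows that at $\bar n=0$ these states are QNG at all finite times. Indeed, random displacements preserve $\G$ and convert the output at $\bar n=0$ into the output at any $\bar n>0$, while $t_G\to\infty$ as $\bar n\to0$.

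\subsection{The state at the threshold}

At $t=t_G$ we have $\Lambda=\eta(V_0+V_1)$, and Eqs.~(\ref{conv}) and (\ref{husimi}) reduce to
\begin{equation}
w(\sqrt\eta\,x)=|f(z)|^2. \label{wf}
\end{equation}
Using $y^2=1+\eta^2$ in Eq.~(\ref{Y}), we also find $e^{2r_1}=(\eta+ye^{-2r})/(y+\eta e^{-2r})$, that is,
\begin{equation}
-\tanh r_1=\epsilon\equiv\left.\frac{y-\eta}{y+\eta}\right|_{t=t_G}\tanh r . \label{eps}
\end{equation}

The question is now whether $|f|^2$ is a ridge sum. Put $s_\theta=\re(ze^{-i\theta})$. We have the three identities
\begin{align}
|z|^{2m}&=\frac{4^m}{(m+1)\binom{2m}m}\sum_{j=0}^m s_{\pi j/(m+1)}^{2m}, \label{id1}\\
|z^2-1|^2&=\frac89\sum_{j=0}^2\Big(s_{\pi j/3}^2-\cos^2\frac{\pi j}3\Big)^2+\frac83(\im z)^2, \label{id2}\\
2|\sinh(Z/2)|^2&=(\cosh\re Z-1)+(1-\cos\im Z). \label{id3}
\end{align}
The first is classical \cite{Reznick}: in the binomial expansion of $s_\theta^{2m}$, only the term independent of $\theta$ survives the sum. For the second, the averages of $s_\theta^4$, $s_\theta^2\cos^2\theta$ and $\cos^4\theta$ over the three angles are $\frac38|z|^4$, $\frac38(\re z)^2+\frac18(\im z)^2$ and $\frac38$. Its right side is therefore $|z|^4-2(\re z)^2+2(\im z)^2+1$, as required. The third is elementary.

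Up to a constant factor and a complex affine change of $z$, every polynomial of degree one or two is $z$, $z^2$ or $z^2-1$. Equations (\ref{id1}) and (\ref{id2}) thus prove the ``if'' part of the following statement. The ``only if'' part is proved in Appendix C.

\medskip
\noindent\textbf{(IV)} \emph{For a polynomial $f$ of degree $m\ge1$, the function $|f|^2$ is a ridge sum with polynomial $F_j$ if and only if $m\le2$ or $f\propto(z-z_0)^m$.}
\medskip

By Eq.~(\ref{husimi}), $f\propto(z-z_0)^m$ means that $S^\dag(r_1)\ket\psi\propto(a^\dag-z_0)^mS(r-r_1)\ket0$. Applying $S(r_1)$ and using Eq.~(\ref{eps}), this is equivalent to
\begin{equation}
\ket\psi\propto(a^\dag+\epsilon a-c)^mS(r)\ket0\quad\text{for some }c\in\mathbb C. \label{except}
\end{equation}
Since $|f|^2$ has a zero, criteria (II) and (III) combined with (IV) decide whether $\rho(t_G)\in\G$ for every state (\ref{poly}). For the cat states, (II) and Eq.~(\ref{id3}) give $\rho(t_G)\in\G$. With Eqs.~(\ref{life}) and (\ref{lower}) we arrive at the main result.

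\medskip
\noindent\textbf{Theorem.} \emph{Let $\bar n>0$. Then $t_*=t_G$ for every pure state of stellar rank one or two, for every state (\ref{except}), and for every cat state (\ref{cat}). All remaining states (\ref{poly}) have $t_*>t_G$.}
\medskip

For $r=0$, Eq.~(\ref{except}) contains all excited Fock states and, after a displacement, all photon-added coherent states. The states of rank one and two include the squeezed vacuum with one or two photons added or subtracted. For the PASV with $m\ge3$, Eq.~(\ref{fpoly}) gives
\[
f(z)\propto z^m+\binom m2\frac{\sinh r_1}{A}z^{m-2}+\cdots .
\]
There is no $z^{m-1}$ term, so $f\propto(z-z_0)^m$ would force $z_0=0$ and $r_1=0$. By Eq.~(\ref{eps}) this means $r=0$. Hence $t_*>t_G$ whenever $m\ge3$ and $r\ne0$.

The single PASV provides a direct check. In this case $E(k)=1+\eta k^TV_0k$, and the condition (\ref{quad}) reads
\[
2\eta^2+2\eta y\cosh2r\le y^2+\eta^2+2\eta y\cosh2r-1 ,
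\]
which is again $y^2\ge1+\eta^2$. At the threshold, Eq.~(\ref{decomp}) expresses this state through displaced copies of just two squeezed vacua, with covariances $\diag(1/\sigma_-,\sigma_-)$ and $\diag(\sigma_+,1/\sigma_+)$.

\subsection{Upper bound for any number of added photons}

It remains to bound $t_*$ for the PASV with $m\ge3$. Let $\beta=b_1+ib_2$, $b=(b_1,b_2)$ and $B=V_0+I$. The Bargmann function of $e^{\beta a^\dag}S(r)\ket0$ is proportional to $\exp(\beta z+\frac12z^2\tanh r)$, so this vector is a multiple of $\ket{V_0,Bb}$. Its squared norm is $e^{b^TBb/2}$, because $e^{\beta^*a}e^{\beta a^\dag}=e^{b\cdot\hat R+|b|^2/2}$. After the channel, its unnormalized WF is therefore $e^{b^TBb/2}g_\Sigma(x-\sqrt\eta Bb)$.

The PASV is recovered by applying $N_{r,m}^2(\partial_\beta\partial_{\beta^*})^m=N_{r,m}^2(\nabla_b^2/4)^m$ at $b=0$. Replacing $g_\Sigma$ by $g_\Lambda$ and dividing by $g_\Lambda(x)$, we obtain
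\begin{equation}
w(x)=\frac{N_{r,m}^2}{4^m}\,(\nabla_b^2)^m
\exp\Big(b\cdot Lx+\frac12b^T\Gamma b\Big)\Big|_{b=0}, \label{gen}
\end{equation}
where $L=\sqrt\eta B\Lambda^{-1}$ and $\Gamma=B-\eta B\Lambda^{-1}B$. All these matrices are diagonal. The condition $\Gamma\ge0$ is equivalent to $\Lambda\ge\eta B$, hence to $Y\ge\eta I$, and hence to
\begin{equation}
(y-\eta)\big(y+\eta e^{-2|r|}\big)\ge1. \label{tplus}
\end{equation}
When it holds, $e^{b^T\Gamma b/2}$ is the mean of $e^{b\cdot X}$ over a centered normal vector $X$ with covariance $\Gamma$. Equation (\ref{gen}) then becomes
\begin{equation}
w(x)=\frac{N_{r,m}^2}{4^m}\big\langle|Lx+X|^{2m}\big\rangle_X .
\end{equation}
Expanding $|Lx+X|^{2m}$ by Eq.~(\ref{id1}) and averaging term by term, we see that $w$ is a ridge sum with $m+1$ terms. By (II), the state belongs to $\G$.

With $q=e^{-2|r|}$, Eq.~(\ref{tplus}) can be written as
\[
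2y\ge\eta(1-q)+\sqrt{4+\eta^2(1+q)^2}.
\]
The left side grows with time and the right side decreases. The condition therefore holds exactly for $t\ge t_+(r)$, where $t_+(r)$ is the unique time of equality. Clearly $t_+(0)=t_G$. Moreover $t_+(r)<t_\infty$, where $t_\infty$ is defined by $y(y-\eta)=1$. Finally $t_\infty<t_P$, since $y(y-\eta)=1+\eta>1$ at $t_P$. Thus
\begin{equation}
t_G\le t_*\le t_+(r)<t_\infty<t_P\qquad\text{for all }m\ge1\text{ and all }r,
\end{equation}
which completes the proof of Eq.~(\ref{main}). No amount of squeezing or photon addition brings the lifetime of a PASV beyond $t_\infty$.

For the parameters $\bar n=1$, $r=0.3$ used in Ref.~\cite{HF}, these formulas give
\[
\kappa t_c\approx0.144,\quad\kappa t_G\approx0.247,\quad
\kappa t_+\approx0.264,\quad\kappa t_P\approx0.347 .
\]
The single PASV plotted there at $\kappa t=0.2$ thus has a positive WF but is still QNG. For the same parameters, $\kappa t_*$ lies between $0.247$ and $0.265$ for every $m\ge1$.

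In a cold environment the separation is much larger. As $\bar n\to0$, the transmissions $\eta$ at $t_c$, $t_G$, $t_\infty$ and $t_P$ behave as $1/2$, $2\bar n$, $4\bar n/3$ and $\bar n$. We may compare this with the usual single-photon witness $P_{2+}<\frac23P_1^3$ \cite{Straka}, where $P_1$ and $P_{2+}$ are the one-photon and multiphoton probabilities. For a single photon with $\bar n\ll\eta\ll1$ one has $P_1\simeq\eta$ and $P_{2+}\simeq2\eta\bar n$. That witness therefore fails near $\eta=\sqrt{3\bar n}$, whereas the state remains QNG down to $\eta\simeq2\bar n$.

\section{Conclusions}

We have located the time at which a thermal channel turns several standard non-Gaussian states into mixtures of Gaussian states. The value $\kappa t_G=\operatorname{arsinh}\big(1/\sqrt{8\bar n(\bar n+1)}\big)$ is exact for the squeezed vacuum with one or two photons added or subtracted, for all excited Fock states and photon-added coherent states, and for two-component squeezed cat states. In each case the Gaussian decomposition at $t_G$ is explicit. The same time is a sharp lower bound over all pure non-Gaussian states of finite stellar rank, and the cases of equality are completely classified. Unlike the lifetimes of Wigner negativity and of nonclassicality, the QNG lifetime depends on which pure non-Gaussian state is prepared.

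Two questions remain open. For the PASV with $m\ge3$ and $r\ne0$ we have proved $t_G<t_*\le t_+(r)$, but have not found $t_*$ itself. Also, since $\G$ is closed and convex, some bounded observable detects the QNG character at each $t<t_*$, but we have not estimated the measurement precision this requires.

\section*{Appendix A: Closedness of $\G$}

Let $\rho_n\in\G$, with measures $\mu_n$, converge in trace norm to $\rho$. The distributions of the two quadratures then converge, so they form a tight family. A normal variable lies outside $[-\ell,\ell]$ with probability at least $1/2$ if its mean exceeds $\ell$ in modulus or its standard deviation exceeds $2\ell$. Hence the $\mu_n$-measure of the complement of the compact set
\[
\{(V,d):\ V>0,\ \det V=1,\ V_{11},V_{22}\le4\ell^2,\ |d_1|,|d_2|\le\ell\}
\]
tends to zero as $\ell\to\infty$, uniformly in $n$. By Prokhorov's theorem, a subsequence of $\mu_n$ converges weakly to a probability measure $\mu$. The characteristic function $e^{ik\cdot d-k^TVk/2}$ is bounded and continuous in $(V,d)$. So $\rho$ has the same characteristic function as the state (\ref{mix}) built from $\mu$, and $\rho\in\G$.

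\section*{Appendix B: Derivation of criterion (III)}

We again take $\Sigma=\nu I$ and put $\lambda=\nu-1/\nu$. By Eq.~(\ref{sandwich}), almost every $V$ has eigenvalues $v$ and $1/v$ with $1\le v\le\nu$. If $v<\nu$, then $V-I/\nu>0$. If such components had positive measure, some compact set of them would too. Its contribution to Eq.~(\ref{rep}) would be a continuous, strictly positive lower bound for $\widetilde W$, which is impossible because $w$ has a zero. Thus $v=\nu$ almost everywhere.

We may now write $V-I/\nu=\lambda u_\theta^\perp u_\theta^{\perp T}$ and $d=su_\theta+bu_\theta^\perp$, where $u_\theta=(\cos\theta,\sin\theta)$ and $s,b\in\mathbb R$. Giving equal weight to the two signs of $u_\theta$, we regard $\mu$ as a measure in $(\theta,s,b)$ that is invariant under $(\theta,s,b)\to(\theta+\pi,-s,-b)$. Each normal distribution in Eq.~(\ref{rep}) is carried by a line $x=su_\theta+lu_\theta^\perp$, on which it has density $\gamma(l-b)$. Dividing by $g_\Lambda=\gamma(s)\gamma(l)$ gives, for measurable $\Psi\ge0$,
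\begin{equation}
\int w\Psi\,d^2x=\int\frac{d\mu}{\gamma(s)}\int dl\;e^{(bl-b^2/2)/\lambda}\,
\Psi(su_\theta+lu_\theta^\perp). \tag{B1}
\end{equation}
Choose $\Psi=\Psi_N\equiv(1+|x|^2)^{-N}$, with $N$ so large that the left side is finite. The inner integral diverges for $b\ne0$, so $b=0$ almost everywhere.

Let $\mu_0$ be the marginal distribution of $\theta$, and let $\omega_\theta$ be the conditional distribution of $s$ divided by $\gamma(s)$. The same choice of $\Psi$ shows that
\begin{equation}
\int d\mu_0(\theta)\int(1+s^2)^{1/2-N}d\omega_\theta(s)<\infty . \tag{B2}
\end{equation}
Thus almost every $\omega_\theta$ is a tempered positive measure. Equation (B1) now extends to all Schwartz functions in the form
\begin{equation}
\int w\Psi\,d^2x=\int d\mu_0(\theta)\int(\mathcal R\Psi)(\theta,s)\,d\omega_\theta(s), \tag{B3}
\end{equation}
where $\mathcal R\Psi(\theta,s)$ is the integral of $\Psi$ along the line $u_\theta\cdot x=s$.

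Let $\phi$ be a smooth function on the circle. Let $h$ be a function on $\mathbb R$ whose Fourier transform $\hat h$ is smooth and has compact support not containing $0$. Define $\Psi$ by
\[
\hat\Psi(\sigma u_\theta)=\phi(\theta)\hat h(\sigma)+\phi(\theta+\pi)\hat h(-\sigma),\qquad\sigma\in\mathbb R.
\]
This is a well-defined smooth function of compact support that vanishes near the origin. All moments of $\Psi$ therefore vanish, and so does the left side of Eq.~(B3). By the projection-slice theorem, $\mathcal R\Psi=\phi(\theta)h(s)+\phi(\theta+\pi)h(-s)$. The two terms contribute equally by the symmetry of $\mu$, so
\[
\int d\mu_0(\theta)\,\phi(\theta)\int h\,d\omega_\theta=0 .
\]
As $\phi$ is arbitrary, $\int h\,d\omega_\theta=0$ for almost every $\theta$. The admissible $h$ have a countable dense subset in the Schwartz topology, so for almost every $\theta$ this holds for all of them at once. The Fourier transform of $\omega_\theta$ is then supported at the origin. Hence $d\omega_\theta=F_\theta(s)ds$ with a nonnegative polynomial $F_\theta$.

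The polynomials $P(x)$ with finite norm $\int|P|\Psi_N\,d^2x$ form a finite-dimensional space. By Eq.~(B2), the map $\theta\mapsto F_\theta(u_\theta\cdot x)$ is integrable in this space, and by Eq.~(B3)
\begin{equation}
w(x)=\int F_\theta(u_\theta\cdot x)\,d\mu_0(\theta). \tag{B4}
\end{equation}
In finite dimensions, the mean of a random vector with values in a convex set belongs to that set, whether or not the set is closed. (Otherwise a supporting hyperplane through the mean would carry the whole distribution, and one concludes by induction on the dimension.) The polynomial ridge sums form a convex set, so $w$ is one of them.

\section*{Appendix C: Derivation of the necessity in (IV)}

Write $z=\xi+i\zeta$ and identify $z$ with the point $(\xi,\zeta)$. Suppose that $|f(z)|^2=\sum_jF_j(u_j\cdot z)$ with nonnegative polynomials $F_j$, and that $f$ has at least two distinct zeros. We must show that $m=2$.

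First assume that $f$ has three non-collinear zeros $z_1,z_2,z_3$, spanning a triangle $T$ of area $|T|$. Consider one term $F(u\cdot z)$ and put $s_i=u\cdot z_i$. Since all terms are nonnegative, $F(s_i)=F'(s_i)=0$. At most two of the $s_i$ coincide, so the second divided difference $F[s_1,s_2,s_3]$ vanishes. The Hermite--Genocchi formula then gives
\begin{equation}
\int_T\nabla^2[F(u\cdot z)]\,d\xi\,d\zeta=\int_TF''(u\cdot z)\,d\xi\,d\zeta
=2|T|\,F[s_1,s_2,s_3]=0. \tag{C1}
\end{equation}
Summing over the terms and using $\nabla^2|f|^2=4|f'|^2$, we get $\int_T|f'|^2=0$. This is impossible, so all zeros lie on one line.

After a translation, a rotation and a change of normalization, $f$ is monic with real zeros $\xi_i$ whose sum is zero. Thus
\begin{equation}
f(z)=z^m-cz^{m-2}+\cdots,\qquad c=\frac12\sum_i\xi_i^2>0. \tag{C2}
\end{equation}
A term that is not a function of $\zeta$ alone can be written as $F(\xi+\tau_j\zeta)$ with real $\tau_j$. On the real axis $0\le F\le f^2$. The rational function $F/f^2$ can have only real poles and is bounded on the real axis, so it is constant. Therefore
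\begin{equation}
|f(\xi+i\zeta)|^2=\sum_jc_jf(\xi+\tau_j\zeta)^2+F_0(\zeta). \tag{C3}
\end{equation}
Comparing the coefficients of $\zeta^2$ gives, with $J=\sum_jc_j\tau_j^2$,
\[
f'^2-ff''=J\,(f'^2+ff'')+\text{const}.
\]
Since $m\ge2$, the coefficient of $\xi^{2m-2}$ fixes $J=1/(2m-1)$. Hence $(m-1)f'^2-mff''$ is constant. By Eq.~(C2), its coefficient of $\xi^{2m-4}$ is
\begin{equation}
-2cm(m-1)(m-2)+cm\,[m(m-1)+(m-2)(m-3)]=2cm\ne0. \tag{C4}
\end{equation}
This is possible only if $2m-4=0$, that is, $m=2$.

\end{document}
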